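\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}

\title{Klein sails and their torus decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Arnold by showing that one can decide, in every dimension, whether a given torus decomposition comes from a periodic Klein sail.
We also disprove his conjecture that the decomposition determines the sail.
Of three conjectures of Karpenkov on the faces of periodic sails in $\R^3$, we prove two and disprove the third.
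\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $n\ge3$.
Let $A$ be an integer $n\times n$ matrix whose characteristic polynomial is irreducible over $\Q$ and has only real roots.
The eigenlines of $A$ determine $2^n$ open simplicial cones.
Let $C$ be one of them, and put
$$
    K=\conv(C\cap\Z^n) \quad\text{and}\quad S=\partial K.
$$
The hypersurface $S$ is called a \emph{periodic sail}.
Two sails are \emph{congruent} if an element of $\GL(n,\Z)$ carries one to the other.
Allowing integer affine maps gives the same relation, since the linear part of such a map identifies the two cones.

Let $\Gamma\subset\SL(n,\Z)$ consist of the matrices that commute with $A$ and have positive eigenvalues.
By Dirichlet's unit theorem, $\Gamma\cong\Z^{n-1}$.
We use the following standard facts~\cite{Tsuchihashi1983,KarpenkovBook}.
The faces of $S$ are lattice polytopes, and the cones over them form a locally finite decomposition of $C$.
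The group $\Gamma$ permutes the faces freely with finitely many orbits, and $S/\Gamma$ is a torus.
Faces of dimensions $n-1$ and $n-2$ are called \emph{facets} and \emph{ridges}.

For a facet $F$, let $m_F$ be the linear function equal to $1$ on $F$.
The \emph{integer distance} of $F$ from the origin is the least positive integer $r_F$ such that $r_Fm_F$ has integer coefficients.
Following~\cite{Karpenkov2017}, the \emph{torus decomposition} of $S$ records the integer affine types and the integer distances of the facets in a fundamental domain.
We also record how these facets are glued in $S/\Gamma$.
The results below hold with or without this last piece of information.
The torus decomposition determines the positive integer
$$
    \vol(S)=\sum_{F \bmod \Gamma} n!\,\operatorname{Vol}\bigl(\conv(0,F)\bigr),
$$
since each summand is $r_F$ times the normalized lattice volume of $F$.

Arnold asked whether there is an algorithm that decides if a given type of fundamental domain is realized by a periodic continued fraction~\cite[Problem~9]{Karpenkov2017}.
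Our first result gives one for Klein sails.

\begin{theorem}\label{thm:decide}
    For every $n\ge3$ and every positive integer $V$, there are only finitely many congruence classes of periodic sails $S\subset\R^n$ with $\vol(S)\le V$.
    Their torus decompositions can be computed from $n$ and $V$.
    In particular, it is decidable whether a given torus decomposition is that of a periodic sail.
\end{theorem}

The finiteness has no analogue for $n=2$, where the edges of a sail record only every second partial quotient.
Arnold conjectured that noncongruent sails have distinct torus decompositions~\cite[Conjecture~10]{Karpenkov2017}.
We show that there is not even a uniform bound on the number of sails with one decomposition.

\begin{theorem}\label{thm:many}
    For every $s\ge3$, there are $s-1$ pairwise noncongruent periodic sails in $\R^3$ with the same torus decomposition.
    Moreover, corresponding facets of these sails are equivalent under $\GL(3,\Z)$.
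\end{theorem}

Karpenkov conjectured that every periodic sail in $\R^3$ has a triangular facet, a facet at distance greater than one, and a facet at distance one.
See~\cite[Conjecture~12]{Karpenkov2017}, and~\cite[Conjectures~2 and~3]{KarpenkovExamples} for the last two assertions.
The first two are true and the third is false.

\begin{theorem}\label{thm:faces}
    The following statements hold.
    \begin{enumerate}
        \item Every periodic sail in $\R^3$ has a triangular facet at integer distance greater than one.
        \item There is a periodic sail in $\R^3$ in which every facet is at integer distance two or three.
    \end{enumerate}
\end{theorem}

Sails were introduced by Klein~\cite{Klein1895} as a geometric form of continued fractions, and the study of their combinatorics was proposed by Arnold~\cite{Arnold1998}.
Tsuchihashi~\cite{Tsuchihashi1983} related periodic sails to cusp singularities.
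For recent work on the statistics of their faces, see~\cite{AggarwalAndritsch2026}.

Korkina~\cite{Korkina1995} and Karpenkov~\cite{Karpenkov2004} computed infinite families of torus decompositions.
The decomposition used for Theorem~\ref{thm:many} occurs in one of Karpenkov's families, and what is new is that it has several realizations.
Korkina also showed that two triangles of area one at distance one do not form the decomposition of a sail, which is the smallest case of Theorem~\ref{thm:faces}(1).
The dimension matters here, since there is a periodic sail in $\R^4$ with all facets at distance one~\cite{KarpenkovThree}.
The algorithms in~\cite{Karpenkov2009} construct and test a fundamental domain when the matrix $A$ is given.
For Arnold's question, one has to bound $A$ using the facets alone.
German and Lakshtanov~\cite{GermanLakshtanov2008} proved a bound in the opposite direction, estimating integer distances in terms of edge stars.

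To prove Theorem~\ref{thm:decide}, we subdivide the sail so that the vectors attached to each simplex form a basis of $\Z^n$.
We then add up Noether's formula for plane fans over all cones of codimension two, with suitable weights.
This gives an identity in which every dihedral angle of the sail has the same sign.
It is an analogue for periodic fans of the Libgober--Wood identity~\cite{LibgoberWood1990}, whose stringy version was applied to Fano polytopes by Batyrev and Schaller~\cite{BatyrevSchaller2017}.
We prove it directly in Section~\ref{sec:identity} and deduce Theorem~\ref{thm:faces}(1).
In Section~\ref{sec:bounded}, we use it to show that adjacent facets can be glued in only boundedly many ways.

Theorems~\ref{thm:many} and~\ref{thm:faces}(2) are proved by explicit examples in Section~\ref{sec:two}.
Each has two triangles as a fundamental domain and is certified by three linear relations among units.

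The distances cannot be omitted from the finiteness statement.
Indeed, one of Korkina's families consists of two triangles of area one, at distances $1$ and $r$, for every $r\ge2$.
This leaves the following question.

\begin{problem}
    Is realizability still decidable if the integer distances are not specified, or if only the cell decomposition of the torus is specified?
\end{problem}

\section{Unimodular subdivisions}\label{sec:identity}

Let $p_0,\ldots,p_{d-1}\in\Z^2$ be the primitive generators of a complete unimodular fan, in counterclockwise order and with indices modulo $d$.
There are integers $b_j$ with $p_{j-1}+p_{j+1}=b_jp_j$.
Noether's formula~\cite[Section~2.5]{Fulton1993} states that
\begin{equation}\label{eq:noether}
    b_0+\cdots+b_{d-1}=3d-12.
\end{equation}

\begin{lemma}\label{lem:plane}
    Suppose that $\sum_j c_jp_j=0$, where the $c_j$ are nonnegative integers and at least three of them are positive.
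    Then $b_j\ge-2c_j$ for all $j$.
\end{lemma}
\begin{proof}
    We may take $j=0$ and $b_0=-b<0$.
    Choose coordinates $(X,Y)$ with $p_0=(1,0)$ and $p_1=(0,1)$, so that $p_{d-1}=(-b,-1)$.
    Since $\det(p_1,p_{d-1})=b>0$, the vectors $p_1,\ldots,p_{d-1}$ lie in the convex cone spanned by $p_1$ and $p_{d-1}$.
    The function $\lambda=Y-2X/b$ equals $1$ on these two vectors, so $\lambda\ge|Y|$ on this cone.
    At most two generators lie on the line $Y=0$.
    Hence some $p_j$ with $c_j>0$ has $Y\ne0$, and
    $$
        1\le\sum_{j\ne0}c_j\lambda(p_j)=-c_0\lambda(p_0)=\frac{2c_0}{b}. \qedhere
    $$
\end{proof}

Fix a periodic sail $S$, and put $h=\min_F m_F$ on $C$.
The function $h$ is $\Gamma$-invariant, agrees with $m_F$ precisely on $\cone(F)$, and is at least $1$ on $C\cap\Z^n$.

A \emph{unimodular subdivision} of $S$ is a $\Gamma$-invariant fan $\Sigma$ that divides each $\cone(F)$ into finitely many cones generated by bases of $\Z^n$.
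We identify a cone of $\Sigma$ with its set of primitive generators.
An element $\gamma\ne1$ of $\Gamma$ fixes no nonzero rational vector, because $\gamma-1$ belongs to the field $\Q[A]$.
Thus $\Gamma$ acts freely on the nonzero cones.

A \emph{wall} is a cone $\tau$ with $n-1$ generators.
It lies in two maximal cones, $\tau\cup\{u_\tau\}$ and $\tau\cup\{u'_\tau\}$, and
\begin{equation}\label{eq:wall}
    u_\tau+u'_\tau=\sum_{v\in\tau}b(\tau,v)\,v
\end{equation}
for some integers $b(\tau,v)$.
Put
$$
    \delta_\tau=\sum_{v\in\tau}b(\tau,v)h(v)-h(u_\tau)-h(u'_\tau).
$$
If $\tau\cup\{u_\tau\}\subset\cone(F)$, then $\delta_\tau=m_F(u'_\tau)-h(u'_\tau)$.
Therefore $\delta_\tau\ge0$, and the inequality is strict exactly when $\tau$ lies in the cone over a ridge of $S$.

Now let $\omega$ be a cone with $n-2$ generators.
It is nonzero, since $n\ge3$.
List the walls containing it in cyclic order as $\tau_j=\omega\cup\{w_j\}$, and denote their number by $d_\omega$.
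The images $p_j$ of the $w_j$ in $\Z^n/\Z\omega\cong\Z^2$ generate a complete unimodular fan, with $b_j=b(\tau_j,w_j)$.

\begin{lemma}\label{lem:balance}
    In this notation, $\sum_j\delta_{\tau_j}p_j=0$.
\end{lemma}
\begin{proof}
    Let $m_j$ be the linear function that agrees with $h$ on $\omega\cup\{w_j,w_{j+1}\}$.
    The difference $m_{j-1}-m_j$ vanishes on $\tau_j$ and equals $\delta_{\tau_j}$ at $w_{j+1}$.
    It is therefore the pullback of $\delta_{\tau_j}\det(p_j,\,\cdot\,)$.
    These differences add up to zero.
\end{proof}

For a cone $\sigma$, write $h_\sigma=\prod_{v\in\sigma}h(v)$.

\begin{lemma}\label{lem:identity}
    Every unimodular subdivision satisfies
    \begin{equation}\label{eq:identity}
        \sum_\tau\frac{\delta_\tau+h(u_\tau)+h(u'_\tau)}{h_\tau}
        =\sum_\omega\frac{3d_\omega-12}{h_\omega},
    \end{equation}
    where $\tau$ and $\omega$ run over the $\Gamma$-orbits of cones with $n-1$ and $n-2$ generators, respectively.
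\end{lemma}
\begin{proof}
    The summand on the left is $\sum_{v\in\tau}b(\tau,v)/h_{\tau\setminus\{v\}}$.
    Since the action is free, the left-hand side is a sum over the orbits of pairs $(\tau,v)$ with $v\in\tau$.
    Group these pairs according to $\omega=\tau\setminus\{v\}$ and apply~\eqref{eq:noether}.
\end{proof}

We need one consequence of Karpenkov's classification of two-dimensional faces of sails~\cite{Karpenkov2007}.

\begin{lemma}\label{lem:triangle}
    Every compact facet of a sail in $\R^3$ at integer distance greater than one is a triangle.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:faces}(1)]
    By Lemma~\ref{lem:triangle}, it suffices to find a facet with $r_F>1$.
    Assume that there is none.
    Triangulate one facet from each orbit using all its lattice points, and extend by $\Gamma$.
    Each triangle has normalized area one and lies at distance one.
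    We thus obtain a unimodular subdivision with $h=1$ on all generators.

    Let $f_0$ and $f_1$ count the vertices and edges of the resulting triangulation of the torus.
    Euler's formula gives $f_1=3f_0$, and $\sum_\omega d_\omega=2f_1$.
    Hence~\eqref{eq:identity} becomes
    $$
        \sum_\tau\delta_\tau=(6f_1-12f_0)-2f_1=0.
    $$
    This is impossible, because every $\delta_\tau$ is nonnegative and those along the edges of $S$ are positive.
\end{proof}

\section{Sails of bounded volume}\label{sec:bounded}

In this section, $\vol(S)\le V$.
A quantity is \emph{bounded} if its absolute value is at most a computable function of $n$ and $V$.

There are at most $V$ orbits of facets, and $r_F\le V$ for each facet $F$.
A facet has at most $V+n$ vertices, as one sees from a triangulation that uses all of them.
For nonzero $x_1,\ldots,x_n\in\cone(F)$, the points $x_i/h(x_i)$ lie in $F$.
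Consequently,
\begin{equation}\label{eq:det}
    |\det(x_1,\ldots,x_n)|\le V\,h(x_1)\cdots h(x_n).
\end{equation}

We first apply the usual toric resolution procedure~\cite[Section~2.6]{Fulton1993}, keeping track of its size.

\begin{lemma}\label{lem:resolve}
    The sail $S$ has a unimodular subdivision for which the number of orbits of cones, the values of $h$ on the generators, and all the numbers $d_\omega$ and $\delta_\tau$ are bounded.
\end{lemma}
\begin{proof}
    Start with the barycentric subdivision, using for each face the ray through the sum of its vertices.
    It has boundedly many orbits of cones, and $h\le V+n$ on its generators.
    The \emph{multiplicity} of a maximal cone is the absolute value of the determinant of its generators.
    By~\eqref{eq:det}, it is at most $\mu=V(V+n)^n$.
    No cone has two generators in the same $\Gamma$-orbit, since its generators come from faces of different dimensions.

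    If a maximal cone $\{v_1,\ldots,v_n\}$ has multiplicity greater than one, it contains a primitive lattice vector $w=\sum_it_iv_i$ with $0\le t_i<1$.
    A cone containing $\gamma w$ has $\gamma v_i$ as a generator whenever $t_i>0$.
    Thus no cone contains two points of $\Gamma w$, and we may perform stellar subdivisions at all these points at once.
    The new fan is $\Gamma$-invariant, and again no cone has two generators in the same orbit.
    Each affected maximal cone is replaced by at most $n$ cones of smaller multiplicity.
    The largest value of $h$ on the generators of such a cone grows by a factor of at most $n$.

    Repeat this operation until all multiplicities are one.
    A final cone arises from an initial cone by fewer than $\mu$ replacements.
    Hence each initial cone is divided into at most $n^\mu$ cones, and $h\le n^\mu(V+n)$ on all generators.

    The sum $\sum_\omega d_\omega$ is $n-1$ times the number of orbits of walls, so it is bounded.
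    Since $h_\omega\ge1$ and all terms on the left of~\eqref{eq:identity} are positive, we obtain $0\le\delta_\tau\le3h_\tau\sum_\omega d_\omega$.
\end{proof}

Fix such a subdivision $\Sigma$.
By~\eqref{eq:det} and Cramer's rule, the vertices of a facet $F$ have bounded coordinates in the basis given by any maximal cone of $\Sigma$ in $\cone(F)$.
The next two lemmas compare different facets.

\begin{lemma}\label{lem:project}
    For every face $G$ of $S$ of dimension $n-3$, there is an integer linear map $\pi_G\colon\R^n\to\R^2$ with kernel $\operatorname{span}(G)$ that takes bounded values on the vertices of all facets containing $G$.
\end{lemma}
\begin{proof}
    Choose a cone $\omega\subset\cone(G)$ of $\Sigma$ with $n-2$ generators, and use the notation of Lemma~\ref{lem:balance}.
    The face $G$ has codimension three in $K$, so it lies in at least three ridges.
    The cone over each of these ridges contains one of the walls $\tau_j$.
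    Hence at least three of the $\delta_{\tau_j}$ are positive.

    Since $r_F\le V$ for every facet, the numbers $c_j=V!\,\delta_{\tau_j}$ are integers.
    Lemmas~\ref{lem:plane} and~\ref{lem:balance} give $b_j\ge-2c_j$.
    Together with~\eqref{eq:noether}, this shows that every $b_j$ is bounded.
    The recurrence $p_{j+1}=b_jp_j-p_{j-1}$ now bounds the coordinates of all $p_j$ in the basis $p_0,p_1$.

    Let $\pi_G$ be the quotient map by $\operatorname{span}(\omega)$, written in this basis.
    If a facet $F$ contains $G$, then $\cone(F)$ contains $\omega\cup\{w_j,w_{j+1}\}$ for some $j$.
    The vertices of $F$ are combinations of these generators with bounded coefficients, so their images are bounded.
\end{proof}

\begin{lemma}\label{lem:adjacent}
    Let $F$ and $F'$ be facets with a common ridge.
    Suppose that the vertices of $F$ have coordinates of absolute value at most $R$ in some basis of $\Z^n$.
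    Then the coordinates of the vertices of $F'$ in that basis are bounded by a computable function of $n$, $V$, and $R$.
\end{lemma}
\begin{proof}
    Put $E=F\cap F'$, and let $G$ run over the faces of $E$ of dimension $n-3$.
    Each $\pi_G$ takes bounded values on $n$ linearly independent vertices of $F$.
    By Cramer's rule, the entries of its matrix are bounded in terms of $n$, $V$, and $R$.

    The kernels of the $\pi_G$ are the hyperplanes that bound $\cone(E)$ inside $\operatorname{span}(E)$.
    Their intersection is zero, because $\cone(E)$ contains no line.
    We can therefore choose $n$ linearly independent rows from the matrices of the $\pi_G$.
    These rows are integral and take bounded values on the vertices of $F'$.
    A second application of Cramer's rule completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
    Choose a facet $F_0$ and a basis of $\Z^n$ in which its vertices are bounded.
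    Consider the graph whose nodes are the facets, two being adjacent when they share a ridge.
    It is connected and has at most $V$ orbits of nodes, so every node is within distance $V-1$ of the orbit of $F_0$.
    It follows that $\Gamma$ is generated by the elements $\gamma_1,\ldots,\gamma_N$ that move $F_0$ a distance of at most $2V$.
    By repeated use of Lemma~\ref{lem:adjacent}, the vertices of each $\gamma_iF_0$ are bounded.
    Thus the matrices $\gamma_i$ have bounded entries, and $N$ is bounded as well.

    By Dirichlet's unit theorem, for any two eigenlines of $A$, some $\gamma_i$ has different eigenvalues on them.
    Hence
    $$
        A'=t\gamma_1+t^2\gamma_2+\cdots+t^N\gamma_N
    $$
    has $n$ distinct eigenvalues for some integer $t$ with $1\le t\le Nn^2$.
    Such a matrix generates the field $\Q[A]$.
    It has an irreducible characteristic polynomial and the same eigenlines as $A$.
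    We have shown that $S$ is congruent to a sail of an integer matrix with bounded entries.
    This proves finiteness and gives a computable finite list of candidate matrices and cones.

    It remains to compute the torus decomposition of each candidate.
    Practical methods are discussed in~\cite{Karpenkov2009}, but the following one suffices.
    Signs of real algebraic numbers can be computed.
    We can therefore test whether a rational linear function $m$ is positive on $\overline C\setminus\{0\}$, and if it is, list the finitely many lattice points of $C$ with $m\le1$.
    This decides whether $m=m_F$ for a facet $F$.
    Running through all $m$ enumerates the facets.
    Whether two facets lie in the same $\Gamma$-orbit is decided by testing the finitely many linear maps that match their vertices.

    Stop upon finding a nonempty finite set $\mathcal F$ of pairwise inequivalent facets such that the neighbor across each ridge of each member has been found and is equivalent to a member.
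    This happens eventually, and by connectedness $\mathcal F$ represents all orbits.
    We obtain the torus decomposition, and we discard the candidates of volume greater than $V$.

    Finally, a proposed torus decomposition determines $n$ and $V$.
    It can be compared with each decomposition on the resulting list by trying all bijections between facets and between their vertices.
\end{proof}

\section{Sails with two triangles}\label{sec:two}

Let $L$ be a totally real cubic field, placed in $\R^3$ by its three embeddings, and let $C$ be the positive octant.
Let $\Lambda\subset L$ be a lattice of rank three containing $1$.
After a choice of basis of $\Lambda$, the boundary of $K=\conv(C\cap\Lambda)$ is a periodic sail.
Its group $\Gamma$ consists of the totally positive $\gamma\in L$ with $\gamma\Lambda=\Lambda$.

Call a triangle $T$ with vertices in $\Lambda$ \emph{admissible} if its vertices are linearly independent and every nonzero lattice point of $\conv(0,T)$ lies in $T$.
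The following criterion is a version, for two triangles, of the test in~\cite{Karpenkov2009}.

\begin{lemma}\label{lem:test}
    Let $\alpha,\beta\in\Gamma$, and suppose that $T=\conv(1,\alpha,\beta)$ and $T'=\conv(\alpha,\beta,\alpha\beta)$ are admissible.
    Suppose also that for each vertex $u$ of $T$, with opposite edge $vv'$, there are rational numbers $a,a',b,b'$ such that
    \begin{equation}\label{eq:convex}
        au+a'\,\frac{vv'}{u}=bv+b'v',\qquad a,a'>0,\qquad b+b'>a+a'.
    \end{equation}
    Then $\alpha,\beta$ form a basis of $\Gamma$, and the facets of the sail are the triangles $\gamma T$ and $\gamma T'$ with $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
    Triangulate $\R^2$ by the integer translates of the triangles $(0,0),(1,0),(0,1)$ and $(1,0),(0,1),(1,1)$.
    Map it to $C$, affinely on each triangle, by $(i,j)\mapsto\alpha^i\beta^j$.
    Let $\varphi$ be the induced map to the space $P$ of rays in $C$.
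    Logarithms identify $P$ with a plane on which $\Gamma$ acts by translations.

    Every edge is a translate of an edge $vv'$ of $T$, and the two vertices opposite $vv'$ are $u$ and $vv'/u$.
    By~\eqref{eq:convex}, they lie on opposite sides of $\operatorname{span}(v,v')$.
    Thus $\varphi$ embeds all triangles with the same orientation, and it is an open map.

    The translations given by $\alpha$ and $\beta$ are linearly independent.
    Otherwise a nonzero linear function on $P$ would be invariant under both.
    Its composition with $\varphi$ would be doubly periodic and would attain a maximum, contrary to openness.
    So $\varphi$ induces a map of tori $\R^2/\Z^2\to P/\langle\alpha,\beta\rangle$.
    This map is an isomorphism on fundamental groups and hence has degree $\pm1$.
    As all orientations agree, a generic point has exactly one preimage.
    Being open, the map is a homeomorphism, and so is $\varphi$.

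    The cones over the triangles therefore decompose $C$.
    Let $g$ be the function that is linear on each of these cones and equals $1$ on each triangle.
    The linear function equal to $1$ on $T$ takes the value $(b+b'-a)/a'>1$ at $vv'/u$.
    Hence $g$ is strictly concave across every wall, and it is concave on $C$.
    By admissibility, the convex set $\{g\ge1\}$ contains $C\cap\Lambda$, so it contains $K$.
    Conversely, $K$ contains all the triangles and their multiples by real numbers at least $1$.
    Thus $K=\{g\ge1\}$, and the triangles are its facets.

    Every $\gamma\in\Gamma$ sends the vertex $1$ to a vertex, so $\gamma=\alpha^i\beta^j$ for some $i,j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
    For an integer $k$ with $2\le k\le s$, put
    $$
        c=s^2(s-k)+2,\qquad d=s^3+1,\qquad f(t)=t(t-c)(t-d)+t-1.
    $$
    Since $2\le c\le d-2$, the signs of $f$ at $0$, $1$, $d-1$, and $d$ alternate.
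    Thus $f$ has three roots in $(0,d)$.
    It is irreducible, because $f(0)=-1$ and $f(\pm1)\ne0$.
    Let $\beta$ be a root, and put $z=(d-\beta)/s$.
    Substituting $\beta=d-sz$ in $f$ gives
    \begin{equation}\label{eq:z}
        z^3-(s^2+sk)z^2+(s^3k+k-s)z-1=0.
    \end{equation}
    Take $\Lambda=\Z[z]$ and $\alpha=1/z$.
    Both $\alpha$ and $\beta$ are totally positive units of $\Lambda$.

    Put $e=s^2-z$.
    By~\eqref{eq:z}, the elements $1,e,\alpha$ form a basis of $\Lambda$, and
    \begin{equation}\label{eq:coordinates}
        \beta=1+se,\qquad \beta/\alpha=dz-sz^2=sk+(s^2k-1)e-s\alpha.
    \end{equation}
    We have the three relations
    $$
        s+\alpha\beta=d\alpha,\qquad
        s\alpha+\frac{\beta}{\alpha}=\frac1s+\Bigl(sk-\frac1s\Bigr)\beta,\qquad
        s\beta+\frac{\alpha}{\beta}=sc+\alpha.
    $$
    The first is the definition of $\alpha$, and the second follows from~\eqref{eq:coordinates}.
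    The third is the equation $f(\beta)=0$ with $\beta-d$ replaced by $-s/\alpha$.
    The coefficients on the right add up to $d$, $sk$, and $sc+1$.
    Each sum exceeds $s+1$, so~\eqref{eq:convex} holds.

    In the basis $1,e,\alpha$, the vertices $1,\beta,\alpha$ of $T$ are
    $$
        (1,0,0),\quad (1,s,0),\quad (0,0,1).
    $$
    In the basis $1,\ e,\ k+ske-\alpha$, the vertices $1,\beta,\beta/\alpha$ of $\alpha^{-1}T'$ are
    $$
        (1,0,0),\quad (1,s,0),\quad (0,-1,s).
    $$
    In either case, a lattice point $(X,Y,Z)$ of the pyramid has $X=1$ or $X=0$.
    If $X=1$, it lies on the edge from $1$ to $\beta$.
    If $X=0$, it is the origin or the third vertex, since that vertex is primitive.
    Both triangles are therefore admissible, and Lemma~\ref{lem:test} applies.

    The two triangles lie in the planes $X+Z=1$ and $sX+Z=s$, so their distances are $1$ and $s$.
    Neither the displayed coordinates nor the gluing depends on $k$.
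    Hence the $s-1$ sails have the same torus decomposition, and corresponding facets are equivalent under $\GL(3,\Z)$.

    Finally, we recover $k$ from the sail.
    Every facet at distance one is a translate of $T$ under $\Gamma$.
    The only edge of $T$ with interior lattice points joins $1$ to $\beta$, and the vertex opposite this edge in the neighboring facet is $\beta/\alpha$.
    By~\eqref{eq:coordinates},
    $$
        m_T(\beta/\alpha)=s(k-1).
    $$
    This number is preserved by congruences, so different values of $k$ give noncongruent sails.
\end{proof}

For $s=3$, the polynomials in~\eqref{eq:z} are $z^3-15z^2+53z-1$ and $z^3-18z^2+81z-1$.
Their discriminants are $37300=10^2\cdot373$ and $2889=3^2\cdot321$.
Thus the torus decomposition does not even determine the cubic field.

\begin{proof}[Proof of Theorem~\ref{thm:faces}(2)]
    The matrices
    $$
        \alpha=\begin{pmatrix}2&0&7\\-4&7&-11\\9&1&32\end{pmatrix}
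        \quad\text{and}\quad
        \beta=\begin{pmatrix}0&-9&-4\\1&253&113\\0&-7&-3\end{pmatrix}
    $$
    commute.
    Their characteristic polynomials are $t^3-41t^2+250t-1$ and $t^3-250t^2+41t-1$.
    The first is irreducible, and its signs at $0$, $1$, $10$, and $41$ alternate.
    Its roots are therefore positive, and the roots of the second are their reciprocals.
    Hence $L=\Q[\alpha]$ is a totally real cubic field containing $\beta$.

    Identify $L$ with $\Q^3$ by sending a matrix to its first column, and take $\Lambda=\Z^3$.
    Then $\alpha,\beta\in\Gamma$, and
    \begin{align*}
        1&=(1,0,0), & \alpha&=(2,-4,9), & \beta&=(0,1,0),\\
        \alpha\beta&=(0,7,1), & \alpha^2&=(67,-135,302), & \beta^2&=(-9,253,-7).
    \end{align*}
    After clearing denominators, these coordinates verify the relations
    $$
        2+9\alpha\beta=\alpha+67\beta,\qquad
        2\alpha+9\,\frac{\beta}{\alpha}=\beta+67,\qquad
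        2\beta+9\,\frac{\alpha}{\beta}=1+67\alpha.
    $$
    Since $68>11$, condition~\eqref{eq:convex} holds.

    The vertices of $T$ generate a sublattice of index $9$.
    The quotient is generated by $(1+4\alpha+7\beta)/9=(1,-1,4)$.
    For $j=1,\ldots,8$, the least nonnegative residues of $j$, $4j$, and $7j$ modulo $9$ have sums
    $$
        12,\quad15,\quad9,\quad12,\quad15,\quad18,\quad12,\quad15.
    $$
    None is less than $9$, so $T$ is admissible.
    The vertices of $T'$ generate a sublattice of index $2$, and the quotient is generated by $(\alpha+\beta+\alpha\beta)/2=(1,2,5)$.
    The three coefficients add up to $3/2$, so $T'$ is admissible too.

    By Lemma~\ref{lem:test}, every facet of the sail is a translate of $T$ or $T'$ under $\Gamma$.
    These two triangles lie in the planes
    $$
        3X+3Y+Z=3 \quad\text{and}\quad 59X+2Y-12Z=2.
    $$
    Both linear forms are primitive, so the integer distances are $3$ and $2$.
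\end{proof}

\end{document}
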